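\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\BBR}{\mathbb{R}}
\newcommand{\MRto}{\xrightarrow[\text{MR}]{}}

\title{A short proof that cuboids are canonically Ramsey}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A finite set \(C\) is \emph{canonically Ramsey} if there is a dimension \(n\)
in which every colouring of \(\BBR^n\), however many colours it uses, makes some
congruent copy of \(C\) monochromatic or rainbow. Randall Shaw \cite{cuboids}
proved that every cuboid \(\{0,b_1\}\times\dots\times\{0,b_s\}\) has this
property, answering a question of Fang, Ge, Shu, Xu, Xu, and Yang \cite{fang}.
We give a one-page proof, whose only tools are Pythagoras' theorem and a single
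application of Ramsey's theorem.
\end{abstract}

\section{Introduction}

Let \(C\) be a finite set of points in a Euclidean space. A \emph{copy} of \(C\)
is a set congruent to it. In a colouring, a set is \emph{monochromatic} if its
points share one colour, and \emph{rainbow} if no two of them do. Following
Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer, and Straus \cite{egmrss}, we
call \(C\) \emph{Ramsey} if, for each \(r\), every \(r\)-colouring of a space of
high enough dimension has a monochromatic copy of \(C\). Among their first
examples were the \emph{cuboids}
\[R=\{0,b_1\}\times\dots\times\{0,b_s\},\qquad b_1,\dots,b_s>0.\]

In the canonical version of the problem the set of colours is arbitrary, and a
rainbow copy is also accepted. The notation
\[\BBR^n\MRto C\]
means that no colouring of \(\BBR^n\) avoids both monochromatic and rainbow
copies of \(C\), and \(C\) is \emph{canonically Ramsey} when this holds for some
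\(n\).

This line of work began with Mao, Ozeki, and Wang \cite{mao}. The property was
established for squares by Cheng and Xu \cite{chengxu}, for hypercubes by
Geh\'er, Sagdeev, and T\'oth \cite{gst}, and for rectangles by Fang, Ge, Shu,
Xu, Xu, and Yang \cite{fang}. The general case, which was asked for in
\cite{fang}, is due to Randall Shaw \cite{cuboids}:

\begin{theorem}\label{thm:main}
For every cuboid \(R\), of any dimension and with any side lengths, there is an
\(n\) such that \(\BBR^n\MRto R\).
\end{theorem}

The original proof builds simplices indexed by trees, prunes the trees, extracts
a rainbow box by induction, and finishes with a second induction on products. It
also uses that simplices are Ramsey, a theorem of Frankl and R\"odl \cite{fr}.
Two generalisations have since given further proofs. Randall Shaw
\cite{products} treated all products of simplices, by three product arguments on
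top of the theorem of Ge, Shu, Xu, and Yu \cite{gsxy} for a single simplex.
Sagdeev \cite{sagdeev} has announced a proof for all Ramsey sets, which combines
OpenAI's classification of Ramsey sets \cite{openai}, the Hales--Jewett theorem,
and an induction on products.

Our aim is a direct proof of Theorem \ref{thm:main}. It assumes nothing from
Euclidean Ramsey theory, not even that cuboids are Ramsey, and it has no
induction on products. The whole argument is in Sections \ref{sec:lemma} and
\ref{sec:proof}.

We write \([n]=\{1,\dots,n\}\), and denote the standard basis vectors by
\(\mathbf e_1,\dots,\mathbf e_n\). Products of sets carry the Euclidean metric,
so that squared distances add over the factors.

\section{Overview}

Call a colouring of a cuboid \emph{canonical} if its coordinates can be divided
into \emph{active} and \emph{inactive} ones, in such a way that two vertices have
the same colour exactly when they agree in every active coordinate. We first show
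that such colourings cannot be avoided:

\begin{lemma}\label{lem:canonical}
For every cuboid \(Q\) there is an \(n\) such that every colouring of \(\BBR^n\)
is canonical on some copy of \(Q\).
\end{lemma}

This is a geometric reading of a special case of the Erd\H{o}s--Rado theorem
\cite{er} (see also Rado \cite{rado} for products). We include a full proof,
which follows the classical argument.

Taking \(Q=R\) is not enough, as \(R\) may have coordinates of both kinds. The
remedy is to use \emph{diagonals} of a larger cuboid as the sides of \(R\). The
ends of a diagonal have different colours as soon as one of the coordinates it
crosses is active, whatever the others do. So for each side length \(b_j\) we
build a cuboid that contains a copy of \(R\), and in which every coordinate is
crossed by a diagonal of length \(b_j\). We take \(Q\) to be the product of these
\(s\) cuboids. If one of them is wholly inactive, it gives a monochromatic \(R\).
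If none is, each supplies one side of a rainbow \(R\).

The closest earlier argument we know is the one for the maximum norm in
\cite[Section 3]{gst}. It applies the canonical Hales--Jewett theorem and then
uses short extra coordinates to separate colours, which in that norm changes no
distances. In the Euclidean norm we must instead make the lengths add up exactly.
The two devices we use for this are familiar: recovering a set on the diagonal of
a product of smaller copies \cite{gst,cuboids,gsxy}, and correcting a distance
with an orthogonal coordinate \cite{cuboids,gsxy}. Our contribution is the choice
of \(Q\), which lets one canonical colouring settle both alternatives at once.

\section{Finding a canonical copy of \(Q\)}\label{sec:lemma}

We use Ramsey's theorem \cite{ramsey} in its usual finite form: given \(p\),
\(h\), and \(r\), there is an \(n\) such that, whenever the \(p\)-element subsets
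of \([n]\) are divided into \(r\) classes, some \(h\)-element subset of \([n]\)
has all its \(p\)-element subsets in one class.

\begin{proof}[Proof of Lemma \ref{lem:canonical}]
Let \(Q=\{0,q_1\}\times\dots\times\{0,q_N\}\), and let \(\BBR^n\) be coloured.
Split any \(2N\)-element set \(M\subset[n]\) into consecutive pairs
\(M_1<\dots<M_N\). The points
\[v(m_1,\dots,m_N)=\frac{q_1\mathbf e_{m_1}+\dots+q_N\mathbf e_{m_N}}{\sqrt2},
\qquad m_i\in M_i,\]
form a copy \(Q_M\) of \(Q\), since switching \(m_i\) moves the point by a vector
of length \(q_i\), and these \(N\) vectors are orthogonal. Label the vertices of
\(Q_M\) by \(\{0,1\}^N\), with \(i\)th entry \(0\) when \(m_i\) is the smaller
element of \(M_i\). The \emph{pattern} of \(M\) is the set of pairs of labels
whose vertices have the same colour.

There are at most \(2^{4^N}\) patterns, regardless of the number of colours. So
if \(n\) is large enough in terms of \(N\), Ramsey's theorem gives \(4N\) indices
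all of whose \(2N\)-element subsets have the same pattern. Renumber these indices
in order as \(1,\dots,4N\). For \(x\in\{0,1,2\}^N\), let \(\chi(x)\) be the
colour of the point \(v(m_1,\dots,m_N)\) with \(m_i=4i-3+x_i\). Then
\begin{equation}\label{eq:signs}
\text{whether \(\chi(x)=\chi(y)\) depends only on the signs \((+,-,0)\) of the
entries of \(y-x\).}\tag{\(*\)}
\end{equation}
Indeed, take \(M_i=\{4i-3+x_i,\,4i-3+y_i\}\) if \(x_i\ne y_i\), and
\(M_i=\{4i-3+x_i,\,4i\}\) if \(x_i=y_i\). The points given by \(x\) and \(y\) are
then vertices of \(Q_M\), and their labels are determined by those signs.

We show that \(\chi\) is canonical on \(\{0,1\}^N\), which corresponds to a copy
of \(Q\). Call \(i\) inactive if some two points of \(\{0,1,2\}^N\) differing
only in coordinate \(i\) have the same colour, and active otherwise. By
\eqref{eq:signs}, changing an inactive coordinate never changes the colour. Hence
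points that agree in every active coordinate have the same colour.

Conversely, suppose that \(x,y\in\{0,1\}^N\) have the same colour and differ in
coordinate \(i\), say with \(x_i=0\) and \(y_i=1\). Obtain \(y'\) from \(y\) by
raising this coordinate to \(2\). Then \(y'-x\) has the same signs as \(y-x\), so
\eqref{eq:signs} gives \(\chi(y')=\chi(x)=\chi(y)\). As \(y\) and \(y'\) differ
only in coordinate \(i\), that coordinate is inactive.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let \(R=\{0,b_1\}\times\dots\times\{0,b_s\}\), put \(d^2=b_1^2+\dots+b_s^2\), and
choose a positive integer \(k\) with \(d^2/k<b_j^2\) for every \(j\). Define
cuboids
\[P_j=\frac{1}{\sqrt k}R\times\Bigl\{0,\sqrt{b_j^2-d^2/k}\Bigr\}
\qquad(j=1,\dots,s).\]
Opposite vertices of \(P_j\) differ in every coordinate and are at distance
\(b_j\). Also, the power \(P_j^k\) contains a copy of \(R\), because the map
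sending \(x\in R\) to the point with \((x/\sqrt k,0)\) in each of the \(k\)
factors preserves distances. Apply Lemma \ref{lem:canonical} to
\[Q=P_1^k\times\dots\times P_s^k.\]
It remains to find a monochromatic or rainbow copy of \(R\) in any canonical
colouring of \(Q\).

Suppose that, for some \(j\), every coordinate of \(P_j^k\) is inactive. Fixing
all the other coordinates of \(Q\) gives a monochromatic copy of \(P_j^k\), and
so of \(R\).

Otherwise, for each \(j\), one of the \(k\) factors of \(P_j^k\) has an active
coordinate. Let \(D_j\subset P_j^k\) consist of two points that are opposite in
this factor and equal in the others. They are at distance \(b_j\), and they
differ in an active coordinate. Thus \(D_1\times\dots\times D_s\) is a copy of
\(R\) in which any two points differ in an active coordinate, and so it is
rainbow.
\end{proof}

\section{Further questions}

Write \(b=\min_j b_j\). Our cuboid \(Q\) has dimension \(N=ks(s+1)\), where we
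may take \(k=\lfloor d^2/b^2\rfloor+1\), and the dimension \(n\) that we obtain
is a Ramsey number depending only on \(N\). In particular, it grows with the
ratio \(d/b\).

No other choice of cuboid removes this dependence. Given any \(N\)-dimensional
cuboid, declare a coordinate active exactly when the corresponding side is longer
than \(b\). Vertices at distance \(b\) then have the same colour, so no copy of
\(R\) is rainbow. A monochromatic set has diameter at most \(b\sqrt N\), so it
can contain a copy of \(R\) only if \(N\ge d^2/b^2\). A positive answer to the
following question would therefore need a different method:

\begin{question}
For each \(s\), is there a single \(n\) such that \(\BBR^n\MRto R\) for every
\(s\)-dimensional cuboid \(R\)?
\end{question}

Geh\'er, Sagdeev, and T\'oth \cite{gst} raise the corresponding question for
rectangles in the maximum norm.

\end{document}
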